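\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\p}{\mathbb P}
\newcommand{\fol}{\mathbb F\mathrm{ol}}
\newcommand{\cC}{\mathcal C}
\newcommand{\G}{\mathcal G}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Fermat maps and pull-back components]
{Fermat maps and the pull-back components of the space of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Costa e Silva and Lins Neto proved that pull-backs of foliations by curves
under rational maps fill out irreducible components of the space of
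$k$-dimensional foliations on $\p^n$, $k\ge2$. We give a short algebraic proof,
which is the same in every dimension and codimension. It also shows that these
components are generically reduced.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $2\le k\le n-1$ and put $m=n-k+1$, so that $m\ge2$ and $n\ge m+1$. A
$k$-dimensional holomorphic foliation of degree $\Theta$ on $\p^n$ is given, up
to a constant factor, by a polynomial $(m-1)$-form $\eta$ on $\C^{n+1}$ such that:
\begin{enumerate}
\item the coefficients of $\eta$ are homogeneous of degree $\Theta+1$, and
$i_R\eta=0$, where $R$ denotes the radial vector field;
\item $\eta$ is locally decomposable and integrable away from its zeros, that is,
\[
i_\xi\eta\wedge\eta=0\quad\text{and}\quad i_\xi\eta\wedge d\eta=0
\qquad\text{for all }\xi\in\textstyle\bigwedge^{m-2}\C^{n+1};
\]
\item the zero set of $\eta$ has codimension at least two.
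\end{enumerate}
For this description see \cite{Med} and \cite[\S1]{CPV}. The equations in (1)
and (2) define an affine scheme $\cC$, which is a cone. The space of foliations
$\fol(\Theta;k,n)$ is the open subset of $\p\,\cC$ where (3) holds.

The problem of finding the irreducible components of these spaces goes back to
Jouanolou \cite{Jou}. Many of the known components consist of pull-backs. In
codimension one, pull-backs of foliations of $\p^2$ were treated by Camacho and
Lins Neto \cite{CaL} for linear maps, and by Cerveau, Lins Neto and Edixhoven
\cite{CLE} for maps of any degree. Linear pull-backs of higher codimension were
treated by Cukierman and Pereira \cite{CP}.

Here are the pull-backs that concern us. Let $f\colon\p^n\dashrightarrow\p^m$ be
given by a map $F=(F_0,\dots,F_m)$ whose components are homogeneous polynomials
of degree $\nu$. Let $\G$ be a foliation by curves of degree $d$ on $\p^m$,
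given by an $(m-1)$-form $\Omega$ on $\C^{m+1}$. For a general pair $(f,\G)$ the
form $F^*\Omega$ defines a $k$-dimensional foliation $f^*\G$ of degree
\[
\Theta=(d+m)\nu-m .
\]
We write $PB(\nu,d,k,n)$ for the closure in $\fol(\Theta;k,n)$ of the set of
these foliations.

\begin{main}\label{t:A}
Let $\nu\ge1$, $d\ge1$ and $2\le k\le n-1$. Then $PB(\nu,d,k,n)$ is a
unirational irreducible component of $\fol(\Theta;k,n)$, and the scheme
$\fol(\Theta;k,n)$ is generically reduced along it.
\end{main}

For $\nu\ge2$ and $d\ge2$, the first assertion is the main theorem of Costa e
Silva and Lins Neto \cite{CL}. Their proof follows the singular set of a generic
pull-back through a deformation. It uses the stability of Kupka and of conic
singularities, Sernesi's theorem on deformations of complete intersections, and
the absence of invariant subvarieties for a very general foliation by curves.
The cases $k=2$ and $k\ge3$ are handled separately. Later proofs of the case of
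codimension one and $n\ge4$ are contained in the work of Gargiulo Acea,
Molinuevo, Quallbrunn and Velazquez \cite{GMQV}, who also obtain generic
reducedness there, and of Perrella \cite{Per}. Both papers treat other
codimension one pull-backs as well. We do not know of an earlier proof of
generic reducedness in the whole range of Theorem \ref{t:A}.

Our proof computes the Zariski tangent space of $\cC$ at one pull-back, by a map
of Fermat type
\[
F(z)=z_0^\nu a_0+\dots+z_n^\nu a_n,\qquad a_j\in\C^{m+1}.
\]
The roots of unity acting on the coordinates split this tangent space into
eigenspaces. An eigenvector either restricts to zero on a coordinate hyperplane
or comes from the case of a linear map. A single lemma on restrictions settles
both cases. Beyond elementary facts on algebraic varieties, we use only the
exactness of the Koszul complex.

The general scheme of the argument comes from Cukierman, Pereira and Vainsencher
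\cite{CPV}: pass from $\eta$ to $d\eta$, apply a division lemma, and conclude
that the differential of the parametrization is onto. Removing deformations of
the map step by step along a filtration is also the method of \cite{GMQV}, with
a different filtration. Our division lemma is a variant of those of de Rham
\cite{dR} and Saito \cite{Sai}. Decomposing by characters at a Fermat point is a
classical device in Hodge theory; see for instance \cite{Shi}. What we add is
the restriction lemma (Lemma \ref{l:res}) and its use at a Fermat map.

\section{Preliminaries}

All forms are polynomial unless said otherwise. The \emph{total degree} of a
form is counted by giving degree one to the coordinates and to their
differentials. If $\alpha$ is homogeneous of total degree $s$, Euler's formula
reads
\begin{equation}\label{e:euler}
i_R\,d\alpha+d\,i_R\alpha=s\,\alpha .
\end{equation}
The \emph{restriction} $\alpha|_H$ to a linear subspace $H$ is the pull-back by
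the inclusion. We put $\ker\alpha(z)=\{u: i_u\alpha(z)=0\}$.

\subsection{The parametrization}\label{ss:par}
Let $V=\C^{m+1}$, with coordinates $x_0,\dots,x_m$ and volume form
$\mu=dx_0\wedge\dots\wedge dx_m$. Let $\Sigma$ be the space of closed $m$-forms
of total degree $d+m$ on $V$. By \eqref{e:euler}, the form $\Omega$ defining a
foliation by curves of degree $d$ on $\p^m$ can be written as $i_R\sigma$ for a
unique $\sigma\in\Sigma$.

Let $M$ be the vector space of homogeneous polynomial maps $\C^{n+1}\to V$ of
degree $\nu$, and put $e=(d+m)\nu=\Theta+m$. Define
\[
\Phi\colon M\times\Sigma\to\cC,\qquad
\Phi(F,\sigma)=\tfrac1e\,i_RF^*\sigma=\tfrac\nu e\,F^*(i_R\sigma).
\]
By \eqref{e:euler}, the exterior derivative of the form $\Phi(F,\sigma)$ is
$F^*\sigma$. The Zariski closure $Y$ of the image of $\Phi$ is an irreducible
unirational cone. It does not change if we use only a dense set of pairs, such
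as the generic pairs of \cite{CL}. Thus
\[
PB(\nu,d,k,n)=\p Y\cap\fol(\Theta;k,n).
\]

From now on $\sigma$ is the fixed form given by Jouanolou's vector field:
\[
\sigma=i_X\mu,\qquad
X=x_1^d\frac{\pa}{\pa x_0}+x_2^d\frac{\pa}{\pa x_1}+\dots+x_0^d\frac{\pa}{\pa x_m}.
\]
It is closed and vanishes only at the origin. The zero set of $i_R\sigma$ has
codimension at least two, because it meets the plane $x_2=\dots=x_m=0$ only at
the origin. Indeed, on this plane $X=(x_1^d,0,\dots,0,x_0^d)$, and
$X(x)=\lambda x$ forces first $x_0=0$ and then $x_1=0$. We write
$\sigma_i=i_{\pa/\pa x_i}\sigma$.

\subsection{First order deformations}
Let $\omega$ be a nonzero homogeneous $m$-form on $\C^{n+1}$. Denote by
$T(\omega)$ the vector space of \emph{closed} $m$-forms $\beta$, homogeneous of
the same total degree as $\omega$, such that
\begin{equation}\label{e:pl}
i_\xi\omega\wedge\beta+i_\xi\beta\wedge\omega=0
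\qquad\text{for all }\xi\in\textstyle\bigwedge^{m-1}\C^{n+1}.
\end{equation}
This is the linearization of the relation $i_\xi\omega\wedge\omega=0$ satisfied
by decomposable forms. It is a pointwise condition, independent of coordinates.

\begin{lemma}\label{l:tan}
If $\alpha$ is a Zariski tangent vector to $\cC$ at $\eta\ne0$, then
$d\alpha\in T(d\eta)$.
\end{lemma}

\begin{proof}
The form $\eta_\eps=\eta+\eps\alpha$, where $\eps^2=0$, satisfies the equations
of $\cC$. Work near a point where some coefficient of $\eta$, say that of
$dz_1\wedge\dots\wedge dz_{m-1}$, is nonzero. Contracting $\eta_\eps$ with all
but one of the vectors $\pa/\pa z_1,\dots,\pa/\pa z_{m-1}$ gives $1$-forms
$\theta_1,\dots,\theta_{m-1}$ which are part of a coframe and satisfy
$\theta_j\wedge d\eta_\eps=0$. Hence
$d\eta_\eps=\theta_0\wedge\theta_1\wedge\dots\wedge\theta_{m-1}$ for some local
$1$-form $\theta_0$, and so $i_\xi d\eta_\eps\wedge d\eta_\eps=0$. The
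coefficient of $\eps$ in this identity is \eqref{e:pl}. Being polynomial, it
holds everywhere.
\end{proof}

\begin{lemma}\label{l:two}
Suppose that \eqref{e:pl} holds and that $\omega(z)$ is nonzero and
decomposable. Then $i_ui_v\beta(z)=0$ for all $u,v\in\ker\omega(z)$.
\end{lemma}

\begin{proof}
Applying $i_ui_v$ to \eqref{e:pl} gives $i_\xi\omega\wedge i_ui_v\beta=0$ at $z$.
The covectors $i_\xi\omega(z)$ span a space of dimension $m$, whereas
$i_ui_v\beta(z)$ is an $(m-2)$-form. It must therefore vanish.
\end{proof}

Let $F,G\colon\C^{n+1}\to V$ be homogeneous maps of the same degree, with
$F^*\sigma\ne0$. Since $\sigma$ is closed, Cartan's formula gives
\begin{equation}\label{e:delta}
\delta_F(G):=\frac{d}{dt}\Big|_{t=0}(F+tG)^*\sigma
=d\Big(\sum_{i=0}^mG_i\,F^*\sigma_i\Big).
\end{equation}
Every $m$-form on $V$ is decomposable at each point, and so are its pull-backs.
Hence $\delta_F(G)$ lies in $T(F^*\sigma)$, and so does $F^*\tau$ for every
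$\tau\in\Sigma$.

\subsection{Admissible maps}

\begin{definition}
Let $W$ be a vector space. A homogeneous polynomial map $F\colon W\to V$ of
positive degree is \emph{admissible} if $F^{-1}(0)$ has codimension $m+1$ and
the zero set of $F^*\sigma$ has codimension at least two.
\end{definition}

We use the following standard fact \cite[Theorem 17.4 and \S18.2]{Eis}. If
$P\colon W\to V$ is a polynomial map and $P^{-1}(0)$ has codimension $m+1$, then
the Koszul complex $\big(\C[W]\otimes\bigwedge^\bullet V,\ P\wedge\cdot\,\big)$
is exact in degrees $\le m$.

\begin{lemma}[Division]\label{l:div}
Let $F\colon W\to V$ be admissible and let $\omega=F^*\sigma$. Let $\rho$ be an
$(m-1)$-form on $W$ such that $i_u\rho(z)=0$ whenever $\omega(z)\ne0$ and
$u\in\ker\omega(z)$. Then $\rho=\sum_iG_i\,F^*\sigma_i$ for some polynomials
$G_0,\dots,G_m$.
\end{lemma}

\begin{proof}
Put $P=X\circ F$ and $U=\{\omega\ne0\}$. For $z\in U$, the form $\sigma(F(z))$
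descends to a volume form on $Q_z=V/\C P(z)$. The map $W\to Q_z$ induced by
$dF(z)$ is onto, with kernel $\ker\omega(z)$. So $\rho(z)$ descends to an
$(m-1)$-form on $Q_z$, which is the contraction of the volume form with a unique
vector of $Q_z$. In other words,
\[
\rho(z)=\sum_ig_i\,(F^*\sigma_i)(z)
\]
for a vector $g=(g_0,\dots,g_m)\in V$ that is unique modulo $P(z)$.

Consequently $h(z)=P(z)\wedge g$ is a well defined regular map
$U\to\bigwedge^2V$. It is polynomial, because $W\setminus U$ has codimension at
least two, and it satisfies $P\wedge h=0$. Since $P^{-1}(0)=F^{-1}(0)$ and
$m\ge2$, exactness of the Koszul complex gives a polynomial map $G\colon W\to V$
with $h=P\wedge G$. Then $G(z)\equiv g$ modulo $P(z)$ at each $z\in U$, which
proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{t:A}}

\subsection{Plan of the proof}
It is enough to find one map $F$ for which every element of $T(F^*\sigma)$ has
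the form $\delta_F(G)+F^*\tau$. In \S\ref{ss:res} we show that an element which
restricts to zero on a suitable subspace has the form $\delta_F(G)$. In
\S\ref{ss:fer} we choose $F$ so that this applies to a spanning set of
$T(F^*\sigma)$, after subtracting forms $F^*\tau$. A dimension count in
\S\ref{ss:end} finishes the proof.

\subsection{Deformations that restrict to zero on a subspace}\label{ss:res}

\begin{lemma}[Restriction]\label{l:res}
Let $F\colon\C^{n+1}\to V$ be a homogeneous map of any degree $\nu\ge1$, and let
$H=\{z_j=0,\ j\in J\}$ be a coordinate subspace such that $F|_H$ is admissible.
If $\beta\in T(F^*\sigma)$ and $\beta|_H=0$, then $\beta=\delta_F(G)$ for some
homogeneous map $G$ of degree $\nu$.
\end{lemma}

\begin{proof}
Give \emph{weight} one to $z_j$ and $dz_j$ for $j\in J$, and weight zero to the
other coordinates and differentials. The Lie derivative along
$D=\sum_{j\in J}z_j\,\pa/\pa z_j$ multiplies a form of weight $r$ by $r$. The
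weight zero part $F^0$ of $F$ is the coordinate projection onto $H$ followed by
$F|_H$, so it is admissible. The weight zero part of $F^*\sigma$ is
$\omega^0=(F^0)^*\sigma$, and $i_D\omega^0=0$.

Suppose $\beta\ne0$, and let $\beta_r$ be its nonzero part of lowest weight $r$.
This part is closed, and $r\ge1$ because $\beta|_H=0$. Take for $\xi$ in
\eqref{e:pl} the wedge products of coordinate vectors, and keep the terms of
lowest weight. We find that the pair $(\omega^0,\beta_r)$ satisfies
\eqref{e:pl}.

By Lemma \ref{l:two} with $v=D(z)$, the form $i_D\beta_r$ satisfies the
hypothesis of Lemma \ref{l:div} for $F^0$. Hence
\[
\tfrac1r\,i_D\beta_r=\sum_iG_i\,(F^0)^*\sigma_i .
\]
The forms $(F^0)^*\sigma_i$ have total degree $(d+m-1)\nu$ and weight zero, so
we may take the $G_i$ of degree $\nu$ and weight $r$. As $\beta_r$ is closed,
Cartan's formula gives
\[
\beta_r=\tfrac1r\,d\,i_D\beta_r=d\Big(\sum_iG_i\,(F^0)^*\sigma_i\Big).
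\]
By \eqref{e:delta}, the right side differs from $\delta_F(G)$ by terms of weight
greater than $r$. So $\beta-\delta_F(G)$ is an element of $T(F^*\sigma)$ all of
whose terms have weight greater than $r$. We repeat the argument with this
element. Weights are bounded by the total degree, so we reach zero after
finitely many steps. Since $\delta_F$ is linear, the lemma follows.
\end{proof}

\subsection{The Fermat map}\label{ss:fer}
Choose vectors $a_0,\dots,a_n\in V$ such that:
\begin{itemize}
\item[(i)] any $m+1$ of them form a basis of $V$;
\item[(ii)] $\sigma$ has nonzero restriction to the span of any $m$ of them.
\end{itemize}
General vectors will do. For (ii) it suffices that the determinants
\[
\det\big(X(a_{j_1}),a_{j_1},\dots,a_{j_m}\big),\qquad j_1<\dots<j_m,
\]
be nonzero, and none of these vanishes identically, because $i_R\sigma\ne0$. Put
\[
\pi(z)=(z_0^\nu,\dots,z_n^\nu),\qquad L(w)=\sum_{j=0}^nw_ja_j,\qquad
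F=L\circ\pi,\qquad\omega=F^*\sigma,
\]
and let $H_j=\{z_j=0\}$.

\begin{lemma}\label{l:adm}
Each $F|_{H_j}$ is admissible, and the zero set of $F^*(i_R\sigma)$ has
codimension at least two.
\end{lemma}

\begin{proof}
Since $n\ge m+1$, condition (i) shows that $L|_{H_j}$ is onto. The map $\pi$ is
finite, so $F^{-1}(0)\cap H_j$ has codimension $m+1$ in $H_j$. Away from the
other coordinate hyperplanes $F|_{H_j}$ is a submersion, so there
$\omega|_{H_j}$ vanishes only on $F^{-1}(0)$. A hypersurface of zeros of
$\omega|_{H_j}$ would thus be some $H_j\cap H_l$. But $F$ maps $H_j\cap H_l$ onto
the span of $n-1\ge m$ of the chosen vectors, so $\omega|_{H_j\cap H_l}\ne0$ by
(ii). This proves the first assertion.

In the same way, $F$ is a submersion off $\bigcup_jH_j$, so a hypersurface of
zeros of $F^*(i_R\sigma)$ would be some $H_j$. This is impossible, because
$F(H_j)=V$.
\end{proof}

\begin{proposition}\label{p:fer}
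Every $\beta\in T(\omega)$ can be written as $\beta=\delta_F(G)+F^*\tau$, with
$G\in M$ and $\tau\in\Sigma$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the group of diagonal matrices whose entries are $\nu$-th roots
of unity. It is finite and abelian, and $F\circ\gamma=F$ for $\gamma\in\Gamma$.
So $\Gamma$ acts on $T(\omega)$, and we may assume that $\beta$ is a common
eigenvector.

Suppose first that $\beta$ is not invariant. The group $\Gamma$ is generated by
elements that change only one coordinate. Hence there are an index $j$ and an
element $\gamma\in\Gamma$ fixing $H_j$ pointwise such that
$\gamma^*\beta=\lambda\beta$ with $\lambda\ne1$. Restricting this identity to
$H_j$ gives $\beta|_{H_j}=0$. By Lemmas \ref{l:adm} and \ref{l:res},
$\beta=\delta_F(G)$ for some $G\in M$.

Suppose now that $\beta$ is invariant. In each of its monomials, the variable
$z_j$ then occurs either through a factor $z_j^{\nu c}$ or through a factor
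$z_j^{\nu c-1}dz_j$. So $\beta=\pi^*\beta'$ for a polynomial $m$-form $\beta'$ of
total degree $d+m$. As $\pi$ is a local isomorphism on a dense open set,
$\beta'\in T(L^*\sigma)$.

Let $H=\{w_{m+1}=\dots=w_n=0\}$. By (i), $L|_H$ is an isomorphism onto $V$. In
particular it is admissible, and $\beta'|_H=(L|_H)^*\tau$ for some
$\tau\in\Sigma$. Lemma \ref{l:res}, applied to the linear map $L$, gives
$\beta'-L^*\tau=\delta_L(G')$ for a linear map $G'$. Pulling back by $\pi$, we
obtain $\beta=\delta_F(G'\circ\pi)+F^*\tau$.
\end{proof}

\subsection{End of the proof}\label{ss:end}
Let $\eta=\Phi(F,\sigma)$, with $F$ as in \S\ref{ss:fer}, so that $d\eta=\omega$.
By Lemma \ref{l:adm}, $[\eta]$ is a point of $\fol(\Theta;k,n)$. Let
$\Phi'\colon M\times\Sigma\to T_\eta\cC$ be the differential of $\Phi$ at
$(F,\sigma)$.

Take $\alpha\in T_\eta\cC$. By Lemma \ref{l:tan} and Proposition \ref{p:fer},
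$d\alpha=\delta_F(G)+F^*\tau$ for some $(G,\tau)\in M\times\Sigma$. Since
$i_R\alpha=0$, formula \eqref{e:euler} gives
\[
\alpha=\tfrac1e\,i_R\big(\delta_F(G)+F^*\tau\big)=\Phi'(G,\tau).
\]
Thus $\Phi'$ is onto. The rank of the differential of $\Phi$ at any point is at
most $\dim Y$, so
\[
\dim T_\eta\cC=\operatorname{rank}\Phi'\le\dim Y\le\dim_\eta\cC\le\dim T_\eta\cC .
\]
All these numbers are therefore equal. Hence the scheme $\cC$ is smooth at
$\eta$, and $Y$ is its only irreducible component through $\eta$. We now
projectivize and intersect with the open set $\fol(\Theta;k,n)$, which contains
$[\eta]$. It follows that $PB(\nu,d,k,n)$ is an irreducible component of
$\fol(\Theta;k,n)$ containing a smooth point of this scheme. It is unirational
by \S\ref{ss:par}. This proves Theorem \ref{t:A}. \qed

\section{Pull-backs that are infinitesimally stable}

Call a pair in $M\times\Sigma$ \emph{infinitesimally stable} if the differential
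of $\Phi$ at that pair maps onto the Zariski tangent space of $\cC$. This means
that every first order deformation of the pull-back comes from a first order
deformation of the pair. The rank of the differential is lower semicontinuous
and the dimension of the tangent space is upper semicontinuous. So these pairs
form a Zariski open set, which is nonempty by \S\ref{ss:end}. The proof does not
describe this open set, and this suggests the following question.

\begin{prob}
Is every generic pair in the sense of \cite{CL} infinitesimally stable?
\end{prob}

\end{document}
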